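\documentclass[12pt]{article}
\title{A trichotomy theorem for weakly o-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}

\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dcl}{\operatorname{dcl}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

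\begin{document}

\maketitle

\begin{abstract}
We extend the Peterzil--Starchenko trichotomy to all dense weakly o-minimal theories, with the group and the field appearing once convex sets are named. If a monster model is non-trivial, then an expansion by convex unary predicates interprets $(\Rr,+,<)$. If it is non-linear, then such an expansion interprets the real field. We assume no group operation, no exchange property, and no restriction on definable cuts.
\end{abstract}

\section{Introduction}

A linearly ordered structure is \emph{weakly o-minimal} if each definable subset of the line is a finite union of convex sets. A theory is weakly o-minimal if all its models are. The basic examples are o-minimal structures with convex sets named, such as real closed valued fields. The general theory was developed by Macpherson, Marker, and Steinhorn \cite{mms}.

Two of their questions were settled this year by Johnson \cite{johnson}. He proved the exchange property for weakly o-minimal theories of fields, and constructed such a theory with a nowhere differentiable definable function. Acosta, Halevi, Hasson, Johnson, and Peterzil \cite{ahhjp} then showed that derivatives do exist generically in the Cauchy completion, and used this to classify definable fields.

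As explained in \cite{johnson}, a main motive for this work is to extend results like the classification of definably simple groups in o-minimal structures \cite{pps}. That classification rests on two things. One is differential calculus over a real closed field. The other is the trichotomy theorem of Peterzil and Starchenko \cite{ps}, which produces the field when none is given. The papers \cite{johnson,ahhjp} start from a field. Here we deal with the problem of producing one.

\begin{definition}\label{def}
Let $\Mm$ be a monster model of a weakly o-minimal theory of dense orders. Below, $X,U,W$ denote open intervals.
\begin{enumerate}
\item $\Mm$ is \emph{non-trivial} if some definable function $F : X \times U \to \Mm$ is finite-to-one in each variable.
\item $\Mm$ is \emph{non-linear} if there is a definable function $f : X \times U \times W \to \Mm$ such that, for $(u,w) \ne (u',w')$, the equation $f(x,u,w) = f(x,u',w')$ has only finitely many solutions $x$.
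\end{enumerate}
\end{definition}

The second condition asks for a two-dimensional normal family of plane curves, written in local coordinates. It implies the first (see the proof of Theorem~\ref{field}). When $\Mm$ is o-minimal, Peterzil and Starchenko obtain a group interval from (1) and a real closed field from (2).

\begin{question}\label{q}
Do non-triviality and non-linearity give rise to a group and a field in every weakly o-minimal theory?
\end{question}

The following partial answers are known.
\begin{itemize}
\item A weakly o-minimal group with no valuational cuts has an o-minimal completion, by Wencel \cite{wencel}. The theorem of Peterzil and Starchenko applies to that completion.
\item Walsberg \cite{walsberg} gives a dichotomy between linearity and field structure for dp-minimal expansions of archimedean ordered groups.
\item Castle, Hasson, and Johnson \cite{chj} treat the linear side. They construct a type-definable group in any non-trivial weakly o-minimal theory that is topologically 1-based.
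\end{itemize}
As far as we know, the non-linear case has remained open in general, even for ordered groups with valuational cuts.

Johnson's example shows that limits of definable functions may lie outside the structure, so it is natural to look for the field in an enlargement. Let $\Mm^*$ be the expansion of $\Mm$ by a predicate for every convex subset of the line. Its theory is again weakly o-minimal \cite{baizhanov}, and it is a reduct of the Shelah expansion. We answer Question~\ref{q} positively in $\Mm^*$.

\begin{theorem}[{= Theorems~\ref{group} and \ref{field}}]\label{main}
Let $\Mm$ be a monster model of a weakly o-minimal theory of dense orders.
\begin{enumerate}
\item If $\Mm$ is non-trivial, then $\Mm^*$ interprets the ordered group $(\Rr,+,<)$.
\item If $\Mm$ is non-linear, then $\Mm^*$ interprets the ordered field $(\Rr,+,\cdot,<)$.
\end{enumerate}
In both cases the underlying ordered set is the quotient of a convex subset of $\Mm$ by a convex equivalence relation.
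\end{theorem}

For ordered groups this gives a dichotomy in the style of Loveys and Peterzil \cite{lp}.

\begin{corollary}[{= Corollary~\ref{groups}}]
Suppose $\Mm$ expands an ordered group. Then $\Mm^*$ interprets the real field, or every definable function on a box is affine on a smaller box.
\end{corollary}

We do not claim that the field is interpretable in $\Mm$ itself; see Section~\ref{further}. Also, the proof uses the o-minimal trichotomy for expansions of $(\Rr,+,<)$, so it does not give a new proof of that result.

\subsection*{Outline of the proof}
In a non-archimedean real closed field, fix a point $a$ and an infinitesimal $\epsilon$. Take the points $a + O(\epsilon)$, and identify two of them when their difference is infinitely smaller than $\epsilon$. The result is a copy of $\Rr$, which we call a \emph{slice}. This is the familiar standard part construction, as in \cite{tconvex}. The family of lines $y = wx+u$ stays non-linear on slices if $x$, $w$, and $y$ are viewed at scales $\epsilon$, $\eta$, and $\epsilon\eta$. We want to repeat this with no field available.

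A non-trivial structure has a family of small increasing shifts $\tau_s$. The natural candidate for $a+O(\epsilon)$ is the convex hull of an orbit. For this to work, a shift that agrees with $\tau_h^2$ at one point must not outrun all powers of $\tau_h$ a few steps later. We prove this \emph{doubling} property, and deduce that every slice is an o-minimal copy of the real line. Automorphisms of $\Mm$ act on a slice sharply transitively on increasing pairs. A theorem of Solodov then supplies the affine structure, proving part (1).

For part (2), suppose no slice carries a field. We show that a definable function cannot change its order of magnitude throughout a slice, since an exponential would appear on a smaller slice. This lets us choose scales at which the given family of curves looks like $y=wx$, a contradiction.

The main obstacle is that locally monotone functions need not be piecewise monotone in this setting. We therefore have no mean value theorem. Its role is taken by Lemma~\ref{nest}, a combinatorial statement about nested convex sets.

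\subsection*{Outline of the paper}
Section~\ref{prior} lists the results we quote, and Section~\ref{tools} proves two general lemmas. Doubling is proved in Section~\ref{shifts}, and the slices are built in Section~\ref{slices}. Section~\ref{maps} studies functions between slices. Section~\ref{end} produces the field and gives two applications.

\subsection*{Notation and conventions}
``Definable'' allows parameters, and refers to $\Mm$ unless slices are involved, when it refers to $\Mm^*$. An \emph{interval} is non-empty and open, with endpoints in the structure. A \emph{box} is a product of intervals. We identify a type with its set of realizations. If $N$ is a small model and $c \in N$, then $c^+$ denotes the complete type over $N$ of points just to the right of $c$.

We choose $\Mm$ so that its reducts are also saturated and strongly homogeneous over small sets; a suitable special model will do. Each hypothesis in Definition~\ref{def} involves one formula. Passing to a reduct, \textbf{we assume that the language is countable}.

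\section{Review of prior results}\label{prior}

In a definable family of subsets of $\Mm$, the number of convex components is bounded. The convex components of an $A$-definable set are $A$-definable, so complete 1-types are convex. A finite-to-one $A$-definable function is injective on each complete 1-type over $A$, because the type records the position of a point within its fiber.

\begin{fact}[{\cite[Theorem~3.3]{mms}}]\label{mono}
A definable function from an interval to $\Mm$ is constant or strictly monotone on some subinterval.
\end{fact}

\begin{fact}\label{dp}
The theory of $\Mm^*$ is weakly o-minimal \cite{baizhanov}, hence dp-minimal \cite{dgl}. By subadditivity of dp-rank \cite{kou}, the image of a definable subset of $\Mm^n$ under a map interpretable in $\Mm^*$ cannot contain a product of $n+1$ infinite interpretable sets.
\end{fact}

A subset of $\Rr^n$ is \emph{semilinear} if it is a Boolean combination of real affine half-spaces.

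\begin{fact}[\cite{lp,ps}]\label{omin}
In an o-minimal expansion of $(\Rr,+,<)$, either every definable set is semilinear, or some interval carries a definable real closed field whose order is $<$.
\end{fact}

Such a field is Dedekind complete, so it is isomorphic to the real field.

\begin{fact}[{Solodov; see \cite[Theorem~6.12]{ghys}}]\label{solodov}
Let $G$ be a group of increasing homeomorphisms of $\Rr$. Suppose $G$ is transitive on pairs $x<y$, and only the identity fixes two points. Then $G$ is conjugate, by an increasing homeomorphism, to the group of maps $x \mapsto \lambda x + \mu$ with $\lambda>0$.
\end{fact}

The cited theorem gives a monotone semi-conjugacy to an affine action, for any non-abelian $G$ with no global fixed point in which only the identity fixes two points. Transitivity on pairs forces the semi-conjugacy to be a homeomorphism.

\section{Tools}\label{tools}

The first lemma is a several-variable form of \cite[Lemma~A.3]{johnson}.

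\begin{lemma}\label{unif}
Let $\Jj$ be either the family of subintervals of a fixed interval, or the family of intervals $(b,s)$ with $b$ fixed. Let $Q \subseteq \Mm^n$ be a box. Let $\theta_1,\ldots,\theta_k$ be definable relations between $Q$ and $\Jj$, each preserved when the interval shrinks. Suppose that for all $c \in Q$ and $J \in \Jj$, some $\theta_i(c,J')$ holds with $J' \subseteq J$. Then there are a box $Q' \subseteq Q$, an interval $J \in \Jj$, and an index $i$ such that $\theta_i(c,J)$ holds for all $c \in Q'$.
\end{lemma}
\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. Choose distinct $c_1,c_2,\ldots$ in the last factor of $Q$. Apply the inductive hypothesis with the last coordinate equal to $c_1$, then $c_2$, and so on, each time working inside the previous box and interval. Saturation gives a box $Q'' \subseteq \Mm^{n-1}$ and an interval $J \in \Jj$ that work for every $c_j$. Infinitely many $c_j$ use the same index $i$. The set of $c$ such that $\theta_i(-,J)$ holds on $Q'' \times \{c\}$ is then infinite and definable, so it contains an interval.
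\end{proof}

Say that a function on a box is \emph{regular} in a given variable if the one-variable functions obtained by fixing the other variables have convex images, and are all strictly increasing or all strictly decreasing. A function that is regular in every variable is continuous.

\begin{corollary}\label{box}
Let $Q$ be a box.
\begin{enumerate}
\item If $A$ is countable and $b \in \Mm$, there are a box $Q' \subseteq Q$ and $s_1>b$ such that all points of $Q' \times (b,s_1)$ have the same type over $A$.
\item If $f : Q \to \Mm$ is definable, there is a smaller box on which, for each variable, $f$ is either regular in that variable or independent of it.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma~\ref{unif} to one formula at a time, with the alternatives ``true on $J$'' and ``false on $J$''. Then use saturation.

For (2), note that a strictly monotone definable function has convex image on some subinterval, since its image has finitely many convex components. By Fact~\ref{mono}, we may apply Lemma~\ref{unif} to each variable in turn.
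\end{proof}

The second lemma is proved by building an infinite alternation. The proof in \cite{ahhjp} that locally constant functions have finite image is in the same spirit.

\begin{lemma}\label{nest}
Let $p \subseteq \Mm$ be a set whose elements all have the same type over $A$. Let $J(t)$ be a convex set defined by a formula over $A$, with $t \in J(t) \subseteq p$ for $t \in p$. Then there are no $t,t',t'' \in p$ such that $J(t')$ and $J(t'')$ are disjoint subsets of $J(t)$.
\end{lemma}
\begin{proof}
Otherwise every $J(t)$ contains two disjoint members of the family. It therefore contains three, say $J(r') < J(r) < J(r'')$. Put $t^+ = r''$ if $t \le r$, and $t^+ = r'$ otherwise.

Start from any $t_0$, let $t_{n+1} = t_n^+$, and let $r_n$ be the middle point $r$ chosen for $t_n$. By saturation, some $u$ lies in every $J(t_n)$. It lies in no $J(r_n)$, so $r_n \ne t_n$. Thus $r_n$ is strictly between $t_n$ and $J(t_{n+1})$, and $J(t_{n+1})$ contains all later $t_m$ and $r_m$. Infinitely many $t_n$ are on the same side of $J(t_{n+1})$, and for these $n$ the points $t_n$ and $r_n$ interleave. So $\{t : u \in J(t)\}$ has infinitely many convex components, which is impossible.
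\end{proof}

\section{Shifts and doubling}\label{shifts}

Assume that $\Mm$ is non-trivial. By Corollary~\ref{box}(2), there is a definable $F : X \times U \to \Mm$ that is regular in both variables. Fix $b \in U$, and define a partial function $\tau_s(t)$ by
\[ F(\tau_s(t),b) = F(t,s). \]
It is increasing in $t$. After reversing the order on $U$ if necessary, it is also increasing in $s$.

Let $A_0$ be a countable set over which these data are defined. Corollary~\ref{box}(1) gives an interval $I \subseteq X$ and $s_1>b$ such that $I \times (b,s_1)$ lies in one type over $A_0$. Choose $a \in I$ and a small model $M$ containing all the parameters so far. For $c \in M$, let $\mu(c)$ be the intersection of the $M$-definable intervals around $c$. Put
\[ P = \mu(a), \qquad S = \{s \in \mu(b) : s > b\}. \]
For $s \in \mu(b)$, the map $F(-,s)$ sends $\mu(a)$ onto $\mu(F(a,b))$, by continuity and the convexity of its image. The same holds with the variables exchanged. We obtain the following properties.
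\begin{enumerate}[(S1)]
\item For $s \in S$, the map $\tau_s$ is an increasing permutation of $P$.
\item For $t \in P$, the map $s \mapsto \tau_s(t)$ is an increasing bijection from $S$ to $\{t' \in P : t'>t\}$.
\item All points of $P \times S$ have the same type over $A_0$.
\end{enumerate}
For $t<t'$ in $P$, write $|t,t'|$ for the $s \in S$ with $\tau_s(t)=t'$. Both $\tau$ and $|{-},{-}|$ are restrictions of $A_0$-definable functions.

\begin{remark}\label{roots}
By (S2) and (S3), all increasing pairs in $P$ have the same type over $A_0$. In particular, given $t<t'$ and $n \ge 1$, there is $h \in S$ with $\tau_h^n(t)=t'$, since this is true for some pair. Note also that (S1)--(S3) are preserved if we reverse the order on $P$ and replace each $\tau_s$ by its inverse.
\end{remark}

\begin{definition}
The \emph{ball} $B_s(t)$ is the convex hull of $\{\tau_s^n(t) : n \in \Zz\}$. For $t<t'$, we write $B(t,t')=B(t',t)$ for $B_{|t,t'|}(t)$.
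\end{definition}

For fixed $s$, the balls $B_s(t)$ partition $P$. The partition becomes coarser as $s$ increases. Hence any two balls are nested or disjoint.

\begin{lemma}[Doubling]\label{doubling}
If $\tau_s(t) = \tau_h^2(t)$, then $B_s(t)=B_h(t)$.
\end{lemma}
\begin{proof}
Since $h<s$, we have $B_h(t) \subseteq B_s(t)$. By the symmetry in Remark~\ref{roots}, it suffices to show that each $\tau_s^k(t)$ is bounded above by some $\tau_h^n(t)$. Suppose this fails for some $k$. By (S3), it fails for the same $k$ at every $(t,h)$. Thus, for all $t \in P$ and $h,s \in S$,
\begin{equation}
\tau_s(t) \ge \tau_h^2(t) \implies \tau_s^k(t) > \tau_h^n(t) \text{ for all } n. \tag{$\ast$}
\end{equation}
Fix $h$. Put $\sigma = \tau_h^2$ and $d(t) = |t,\sigma(t)|$, so that $d(t)>h$.

First, $d(\sigma(t)) < d(t)$ for all $t$. Otherwise (S3) gives $d(\sigma(t)) \ge d(t)$ for all $t$. Then $\tau_{d(t)}^k(t) \le \sigma^k(t)$, contrary to ($\ast$).

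Second, for all $w \in P$ and $s \in S$,
\begin{equation}
d(w) \le s \implies d(\tau_s(w)) < s. \tag{$\dag$}
\end{equation}
Indeed, let $v = \sigma^{-1}(\tau_s(w))$. Then $v \ge w$, so $\tau_s(v) \ge \tau_s(w) = \sigma(v)$. Hence $d(\tau_s(w)) = d(\sigma(v)) < d(v) \le s$.

Now take any $t$, and put $s = d(t)$, $t' = \sigma^{2k}(t)$, and $s' = d(t')$. We have $s' \le d(\sigma^i(t))$ for $0 \le i \le 2k$. Together with ($\ast$), this gives
\[ \tau_{s'}^{2k}(t) \le \sigma^{2k}(t) < \tau_s^k(t). \]
So one of the points $w = \tau_s^i(t)$, $0 \le i<k$, satisfies $\tau_s(w) \ge \tau_{s'}^2(w)$. Applying ($\ast$) at $w$, with $s'$ in place of $h$, we get $\tau_s^{2k}(t) > \tau_{s'}^n(t)$ for all $n$. Since $s'>h$, we also have $t' \le \tau_{s'}^{4k}(t)$. Therefore
\[ \tau_s^{2k}(t) > \tau_{s'}^n(t') \text{ for all } n. \]
Let $J(v) = [v,\tau_{d(v)}^{2k}(v))$, and let $t'' = \tau_{s'}^{2k}(t')$. Then $J(t') = [t',t'')$. By ($\dag$) we have $d(t'')<s'$, so $J(t'') \subseteq [t'',\tau_{s'}^{4k}(t'))$. Thus $J(t')$ and $J(t'')$ are disjoint subsets of $J(t)$. This contradicts Lemma~\ref{nest}, applied to $P$ over $A_0h$.
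\end{proof}

\begin{corollary}\label{smallest}
$B(t,t')$ is the smallest ball containing $t$ and $t'$.
\end{corollary}
\begin{proof}
Suppose $t<t'$ and $t' \in B_h(t)$. Put $h_0=h$ and $h_{j+1} = |t,\tau_{h_j}^2(t)|$. By Lemma~\ref{doubling}, $B_{h_j}(t)=B_h(t)$ for all $j$. By induction, $\tau_{h_j}(t) \ge \tau_h^{j+1}(t)$. So $|t,t'| \le h_j$ for some $j$, and $B(t,t') \subseteq B_h(t)$.
\end{proof}

\section{The slices}\label{slices}

Let $B$ be a ball. For $t,t' \in B$, write $t \approx t'$ if $t=t'$ or $B(t,t') \subsetneq B$. By Corollary~\ref{smallest}, this is a convex equivalence relation. Its classes will be called \emph{monads}. The \emph{slice} $R_B$ is the ordered set $B/{\approx}$, and $\st : B \to R_B$ is the quotient map.

\begin{lemma}\label{line}
$R_B$ is interpretable in $\Mm^*$ and order-isomorphic to $\Rr$.
\end{lemma}
\begin{proof}
Write $B = B_s(t_0)$, and choose $h_n$ with $\tau_{h_n}^n(t_0) = \tau_s(t_0)$. By Corollary~\ref{smallest}, $B_{h_n}(t_0)=B$. For $t<t'$ in $B$, we claim that
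\[ t \approx t' \iff |t,t'|<h_n \text{ for all } n. \]
Put $u=|t,t'|$. If $u \ge h_n$, then $B_u(t) \supseteq B$. If $u<h_n$ for all $n$, then the $\tau_u$-orbit of $t_0$ is bounded by $\tau_s(t_0)$. So $B_u(t_0) \ne B$, and hence $B_u(t) \neq B$. This proves the claim, and shows that two convex predicates suffice to interpret $R_B$.

Clearly $R_B$ has no endpoints. Suppose $t<t'$ are inequivalent, and choose $u$ with $\tau_u^4(t)=t'$. Then $B_u(t)=B$, so $u \ge h_n$ for some $n$. Thus $[t,t']$ contains three consecutive points of the $\tau_{h_n}$-orbit of $t_0$, and these are pairwise inequivalent. It follows that $R_B$ is densely ordered, and that the countable set of points $\tau_{h_n}^j(t_0)$ has dense image in it. By saturation, every bounded cut in that countable set is realized. So $R_B$ is Dedekind complete, and is isomorphic to $\Rr$.
\end{proof}

\begin{remark}\label{dim}
By Fact~\ref{dp} and Lemma~\ref{line}, every definable subset of $R_B$ is a finite union of points and intervals. So the structure induced by $\Mm^*$ on $R_B$ is o-minimal. The same holds for finitely many slices placed one after another, with a point between consecutive ones.

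Fact~\ref{dp} also gives a bound that we use repeatedly. If a subset of a product of slices is the image of a definable subset of $\Mm^n$ under a definable map, then its o-minimal dimension is at most $n$.
\end{remark}

\begin{theorem}\label{group}
For every ball $B$, there is an order isomorphism $R_B \cong \Rr$ under which each $\tau_s$ that preserves $B$ induces a translation. In particular, $\Mm^*$ interprets $(\Rr,+,<)$.
\end{theorem}
\begin{proof}
An automorphism of $\Mm$ over $A_0$ that sends an increasing pair in $P$ to another such pair sends the first generated ball onto the second. It also sends monads to monads. Let $G$ be the group of permutations of $R_B$ induced by automorphisms over $A_0$ that preserve $B$. By Remark~\ref{roots}, $G$ is transitive on increasing pairs.

Let $Y \subseteq R_B^3$ be the image of the set of triples $(t,\tau_h(t),\tau_h^2(t))$ in $B^3$. Then $Y$ is $G$-invariant and has dimension at most 2. Assign values $x<y$ to any two of the three coordinates, in order. The fiber of $Y$ is non-empty, by Remark~\ref{roots}. It is finite, since otherwise transitivity would make $Y$ three-dimensional. It omits $x$ and $y$, since $B_h(t)=B$ for the relevant $h$.

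An element of $G$ that fixes $x<y$ preserves these finite sets, and so fixes them pointwise. It thus fixes a point below $x$, a point between $x$ and $y$, and a point above $y$. This applies to any two of its fixed points. Since its fixed set is closed, it is the identity. By Fact~\ref{solodov}, we may identify $R_B$ with $\Rr$ so that $G$ is the increasing affine group.

Suppose $\tau_s$ preserves $B$. If the balls $B_s(t)$, $t \in B$, are proper subsets of $B$, then $\tau_s$ induces the identity. Otherwise $B_s(t)=B$ for all $t \in B$. Let $G_s \le G$ be induced by the automorphisms that also fix $s$. By (S3), $G_s$ is transitive.

The image $Y_s \subseteq \Rr^2$ of the graph of $\tau_s$ is $G_s$-invariant and has dimension at most 1. So its fibers are finite. An element of $G_s$ that fixes $x$ also fixes the fiber over $x$, which lies above $x$; such an element is the identity. Hence $G_s$ consists of translations, and by transitivity it contains them all. It follows that $Y_s$ is a finite union of lines of slope 1. As $\tau_s$ is increasing, there is only one line.

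Finally, $\tau_{|t,t'|}$ induces translation by $\st(t')-\st(t)$. So addition on $R_B$ is definable once an origin is chosen.
\end{proof}

From now on each slice carries this affine structure.

\begin{definition}
Suppose $t,t' \in P$ lie strictly on the same side of $c \in P$. The \emph{ratio} of $t'$ to $t$ at $c$ is
\[ [t':t]_c = \frac{\st(t')-\st(c)}{\st(t)-\st(c)} \in [0,\infty], \]
computed in the larger of $B(c,t)$ and $B(c,t')$. For $n \ge 1$, put $D^c_n(t) = \tau_{|c,t|}^n(c)$ if $t>c$, and $D^c_n(t) = \tau_{|t,c|}^{-n}(c)$ if $t<c$.
\end{definition}

Thus $[D_n^c(t):t]_c=n$. We omit the superscript $c$ when it is clear. A ratio depends only on the type of $(c,t,t')$ over $A_0$. Indeed, an automorphism induces an order isomorphism between the corresponding slices that respects translations, and such a map is affine.

\section{Functions between slices}\label{maps}

\textbf{Throughout this section, assume that no interval in any slice carries a definable real closed field with the given order.} By Fact~\ref{omin}, every definable subset of $R_B^n$ is semilinear.

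\begin{lemma}\label{lines}
A definable set $Y \subseteq R_B \times R_{B'}$ of dimension at most 1 is contained in finitely many lines.
\end{lemma}
\begin{proof}
By o-minimality, we may assume $Y$ is the graph of a continuous strictly monotone function $e$ on an interval. Fix $x_1$ in the domain. The function $e^{-1}(e(x)+e(y)-e(x_1))$, defined near $(x_1,x_1)$, is semilinear. So on some box, which can be taken arbitrarily near $(x_1,x_1)$,
\[ e(x)+e(y)-e(x_1) = e(\alpha x+\beta y+\gamma) \]
with $\alpha,\beta \ne 0$. For small $h$ this gives $e(x+h)-e(x) = e(y)-e(y-\alpha h/\beta)$, which does not depend on $x$. Hence $e$ is affine on an interval.

The set of points near which $e$ is affine is definable, by Jensen's equation. We have shown that it is dense, so it is cofinite.
\end{proof}

The next lemma is the core of the argument. It makes no monotonicity or injectivity assumption.

\begin{lemma}\label{bounded}
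Let $B$ be a ball, $V \subseteq R_B$ an interval, and $c \in P$. Let $\phi$ be a definable function of $\Mm$ that maps $\st^{-1}(V)$ into $P$. Then there is an interval $V' \subseteq V$ such that one of the following holds on $\st^{-1}(V')$:
\begin{itemize}
\item $\phi$ is identically $c$.
\item $\phi$ stays strictly on one side of $c$, and $[\phi(t'):\phi(t)]_c \le 4$ for all $t,t'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A \supseteq A_0$ be a countable set containing $c$, the parameters of $\phi$, and a subset of $B$ with dense image in $R_B$. Each formula over $A$ cuts only finitely many monads of $B$. So we can choose a monad $p$ over $V$ that is a complete type over $A$. Then $q = \phi(p)$ is also a complete type over $A$, and is convex. By saturation, any definable condition that holds on $p$ holds on $\st^{-1}(V')$ for some interval $V'$.

If $q=\{c\}$, we are done. Otherwise, by symmetry, assume $q>c$. Let $D = D_2^c$ and fix $y \in q$. If $D(y) \notin q$, then $D(y')>q$ for every $y' \in q$. So the conditions $c<\phi(t)<D(y)$ and $y<D(\phi(t))$ hold on $p$, and again we are done. We therefore assume that $D(y) \in q$, and seek a contradiction. Now $D$ permutes $q$, and $q$ is infinite.

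There is a $j$ such that every $t \in p$ lies in the $j$th convex component of its fiber under $\phi$. For $y' \in q$, let $C(y')$ be the $j$th component of $\phi^{-1}(y')$. It meets $p$. It contains no point of $A$, because $y' \notin \dcl(A)$. Hence $C(y') \subseteq p$.

For $t \in p$, put $\Sigma(t) = C(D(\phi(t)))$. This convex set does not contain $t$, and it lies on the same side of $t$ for every $t \in p$. By symmetry, assume it lies to the right. Define
\[ J_K(t) = \bigcup_{t' \in \Sigma(t)} \bigl[\tau_{|t,t'|}^{-K}(t),\ \tau_{|t,t'|}^{K}(t)\bigr], \qquad
E(t) = \bigcup_{K \ge 1} J_K(t) = \bigcup_{t' \in \Sigma(t)} B(t,t'). \]
These sets lie in $p$, because $p$ is a monad. Lemma~\ref{nest} applies to each family $J_K$. Each $E(t)$ is the union of a chain of balls, so any two of them are nested or disjoint.

\begin{claim}\label{steady}
If $t' \in E(t)$, then $E(t')=E(t)$.
\end{claim}
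\begin{proof}
Otherwise there are $t,v \in p$ with $E(v) \subsetneq E(t)$. Some ball $B'=B(t,t')$ with $t' \in \Sigma(t)$ properly contains $E(v)$. Then $E(v)$ lies in one monad of $B'$. Choose $v^- < v < v^+$ in three different monads of $B'$.

Suppose $v \notin E(v^+)$. Then $E(v^+)$ lies in the monad of $v^+$. For large $K$, the set $J_K(t)$ contains the monads of $v$ and $v^+$, and hence contains the disjoint sets $J_K(v)$ and $J_K(v^+)$. This contradicts Lemma~\ref{nest}. So $v \in E(v^+)$, and likewise $v \in E(v^-)$.

For large $K$, both $J_K(v^-)$ and $J_K(v^+)$ now contain the monad of $v$ in $B'$, and hence contain $J_K(v)$. Thus $J_K(v^+)$ contains a member of the family $J_K$ lying to the left of $v^+$. Similarly, $J_K(v^-)$ contains a member lying to the right of $v^-$. Since $v^-$ and $v^+$ have the same type, $J_K(v^+)$ also contains a member lying to the right of $v^+$. This again contradicts Lemma~\ref{nest}.
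\end{proof}

Choose $t_n \in C(D^n(y))$ for $n \in \Zz$. Then $t_{n+1} \in \Sigma(t_n)$ and $t_n < \Sigma(t_n) < t_{n+2}$. By Claim~\ref{steady}, all the $E(t_n)$ are equal to one set $B_0$. This set is the ball $B(t_0,t_2)$, since $\Sigma(t_0)<t_2$ and $t_2 \in E(t_0)$.

Normalize $R_{B(c,y)}$ so that $\st(c)=0$ and $\st(y)=1$. The image of the graph of $\phi$ in $R_{B_0} \times R_{B(c,y)}$ has dimension at most 1, and contains the points $(\st(t_n),2^n)$. By Lemma~\ref{lines}, infinitely many of those with $n<0$ lie on one line, which is not horizontal. So the monotone sequence $\st(t_n)$ converges as $n \to -\infty$.

Consequently, the $t_n$ with $n<0$ stay in a bounded part of $B_0$, while $\st(t_{n+2})-\st(t_n) \to 0$. By saturation, there are $t<t^*$ in one monad of $B_0$ with $\Sigma(t)<t^*$. Then $E(t) \subsetneq B_0$, contradicting Claim~\ref{steady}.
\end{proof}

\begin{lemma}\label{germ}
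Let $c,c' \in P$. Let $\phi$ be a finite-to-one definable function on an interval $(c,c_1)$, with $\phi(t) \to c'$ as $t \to c$. Let $N \supseteq M$ be a small model containing $c$, $c'$, and the parameters of $\phi$. If $t$ realizes $c^+$ over $N$, then
\[ [\phi(D_n^c(t)):\phi(t)]_{c'} = n \quad \text{for all } n \ge 1. \]
The same holds on the left of $c$.
\end{lemma}
\begin{proof}
The function $\phi$ is a bijection from the type $c^+$ onto one of the two types adjacent to $c'$. Both $c^+$ and its image lie in $P$, and the inverse is the restriction of an $N$-definable function.

Apply Lemma~\ref{bounded} to the positive half of the slice of $B(c,t)$. We obtain $\lambda>1$ such that, for some $t \in c^+$,
\begin{equation}
\lambda^{-1} \le [t':t]_c \le \lambda \implies \tfrac14 \le [\phi(t'):\phi(t)]_{c'} \le 4. \tag{$\ddag$}
\end{equation}
Applying automorphisms over $N$, we see that ($\ddag$) holds for all $t \in c^+$. The same argument gives ($\ddag$) for $\phi^{-1}$, possibly with another $\lambda$.

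Fix $n \ge 2$. The number $\rho = [\phi(D_n(t)):\phi(t)]_{c'}$ does not depend on $t \in c^+$. It is finite and positive, by repeated use of ($\ddag$). In suitable coordinates on the slices of $B(c,t)$ and $B(c',\phi(t))$, the image of the graph of $\phi$ contains $(n^j,\rho^j)$ for all $j \ge 0$. Lemma~\ref{lines} forces $\rho=n$ or $\rho=1$. If $\rho=1$, then ($\ddag$) for $\phi^{-1}$ gives $n^j \le 4$ for all $j$, which is absurd.
\end{proof}

We also need a version that is uniform in parameters.

\begin{lemma}\label{family}
Let $X,U,W \subseteq P$ be intervals, and let $f : X \times U \times W \to P$ be definable in $\Mm$ and regular in the second variable. Then there are a smaller box $Q$ and $s_1 \in S$ with the following property. Suppose $(x,u,w) \in Q$, and $u',u''$ both lie in $(u,\tau_{s_1}(u))$ or both lie in $(\tau_{s_1}^{-1}(u),u)$. Then, for $H=f(x,-,w)$,
\[ [H(u''):H(u')]_{H(u)} = [u'':u']_u. \]
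\end{lemma}
\begin{proof}
By Corollary~\ref{box}(1), we can arrange that all points of $Q \times (b,s_1)$ have the same type over $A_0$ and the parameters of $f$. Fix $(x,u,w) \in Q$, and let $u' = \tau_s^{\pm1}(u)$. For $s$ close enough to $b$, Lemma~\ref{germ} gives
\[ [H(D_n^u(u')):H(u')]_{H(u)} = n \quad \text{for all } n. \]
This is a property of the type of $(x,u,w,s)$, so it holds for all $s \in (b,s_1)$.

If $[u'':u']_u < n/m$, then $D_m^u(u'')$ lies between $u$ and $D_n^u(u')$. Since $H$ is monotone, it follows that $[H(u''):H(u')]_{H(u)} \le n/m$. This proves one inequality. Exchanging $u'$ and $u''$ proves the other.
\end{proof}

In the last lemma, it is important that $\phi$ need not be definable over $N$.

\begin{lemma}\label{spread}
Let $B$ be a ball, and let $N \supseteq M$ be a small model such that $N \cap B$ has dense image in $R_B$. Let $\phi$ be a definable function of $\Mm$ that maps $B$ into $P$ and is injective on $N \cap B$. Then there are $w_0 \in N \cap B$ and a ball $B'$ containing $\phi(w_0)$ such that $\phi(N \cap B)$ meets infinitely many monads of $B'$.
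\end{lemma}
\begin{proof}
Choose $h_k \in N \cap S$ such that the shifts $\sigma_k = \tau_{h_k}$ induce positive translations of $R_B$ with lengths tending to 0. For $w \in B$, write $y_i = \phi(\sigma_k^i(w))$, and consider the following conditions on $w$:
\begin{enumerate}[(a)]
\item $y_0<y_1$.
\item $y_0>y_1$.
\item $D_3^{y_0}(y_1)$ lies between $y_0$ and $y_2$.
\item $D_3^{y_2}(y_1)$ lies between $y_2$ and $y_0$.
\end{enumerate}
They are definable uniformly in $h_k$. So their truth values change at a bounded number of places in $R_B$, the bound being independent of $k$. Pass to a subsequence along which these places converge in the extended real line. We can then choose an interval $V$ over which all four truth values are constant for all large $k$. Since there are points of $N$ over $V$, either (a) or (b) holds there.

Pick $w_0 \in N$ over $V$, and put $c = \phi(w_0)$. Lemma~\ref{bounded} gives intervals $V^-,V^+ \subseteq V$ to the left and right of $\st(w_0)$. By injectivity on $N \cap B$, its second alternative holds over each of them.

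For a given large $k$, let $z_j = \phi(\sigma_k^j(w_0))$, for those $j \in \Zz$ with $\sigma_k^j(w_0)$ over $V$. The sequence $z_j$ is strictly monotone, and $z_0=c$. If (c) holds, then each increment of this sequence is at least twice the preceding one, when measured in any slice containing the points. Summing gives $[z_{j+1}:z_j]_c \ge 2$ for $j \ge 1$. For large $k$, four consecutive points $\sigma_k^j(w_0)$ lie over $V^+$, and we get a ratio of at least 8 there. This is impossible, so (c) fails. The same argument with $V^-$ shows that (d) fails.

Thus, for large $k$, consecutive increments are within a factor of 2 of each other. The $z_j$ therefore lie in distinct monads of $B(c,z_1)$. This ball equals $B(c,z_j)$ for every $j \ge 1$. Taking $\sigma_k^j(w_0)$ over $V^+$, we see that it is the same ball $B'$ for all large $k$. The points $\sigma_k^j(w_0)$ belong to $N$, and the number of them over $V$ tends to infinity with $k$.
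\end{proof}

\section{The field}\label{end}

\begin{theorem}\label{field}
If $\Mm$ is non-linear, then $\Mm^*$ interprets the real field on an interval of a slice.
\end{theorem}
\begin{proof}
Let $f(x,u,w)$ be as in Definition~\ref{def}(2), and apply Corollary~\ref{box}(2). On the resulting box, $f$ cannot be independent of $u$ or of $w$, so it is regular in both. Then $f(x,-,-)$ is not injective for any $x$, so $f$ cannot be independent of $x$ either. Hence $f$ is regular in all three variables.

Fix a value $w_*$ of the third variable, and carry out Sections~\ref{shifts} and \ref{slices} with $F(x,u)=f(x,u,w_*)$. The maps $f(-,b,w_*)$, $f(a,-,w_*)$, and $f(a,b,-)$ identify neighborhoods of $a$, $b$, and $w_*$ with neighborhoods of $f(a,b,w_*)$. Use them to change coordinates, and shrink the box. We may then assume that all three variables, and the values of $f$, lie in $P$.

Suppose no interval in a slice carries a definable real closed field. Then Section~\ref{maps} applies. Take $Q$ and $s_1$ from Lemma~\ref{family}.

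Choose a point of $Q$, with first coordinate $x_0$, and let $y_0$ be the value of $f$ there. For $w$ near the third coordinate of this point, there is a unique $u(w)$ with
\[ (x_0,u(w),w) \in Q \quad \text{and} \quad f(x_0,u(w),w) = y_0. \]
Let $B$ be a ball on which $u(w)$ is defined, and put $g(x,w) = f(x,u(w),w)$. The curves $g(-,w)$ form the pencil through $(x_0,y_0)$.

Let $N \supseteq M$ be a small model containing all these parameters and a subset of $B$ with dense image in $R_B$. Let $x_1$ realize $x_0^+$ over $N$. Two distinct curves of the pencil meet only finitely often, so $g(x_1,-)$ is injective on $N \cap B$. By Lemma~\ref{spread}, there are $w_0,w_1,w_2,\ldots \in N \cap B$ such that the points $g(x_1,w_i)$, $i \ge 1$, lie on one side of $g(x_1,w_0)$, and the ratios
\[ c_i = [g(x_1,w_i):g(x_1,w_1)]_{g(x_1,w_0)} \qquad (i \ge 1) \]
are finite, positive, and pairwise distinct.

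We now measure the gaps between the curves using the parameter $u$. Put $u_0=u(w_0)$, and define a partial function $\kappa$ by
\[ f(x,\kappa(x,w),w_0) = g(x,w). \]
Fix $i \ge 1$. The function $\kappa(-,w_i)$ is defined near $x_0$, and tends to $u_0$ there. It is finite-to-one, because the curve $g(-,w_i)$ meets each curve $f(-,u,w_0)$ only finitely often.

Let $B' = B(u_0,\kappa(x_1,w_1))$. Choose the affine coordinate on $R_{B'}$ with $\st(u_0)=0$ and $\st(\kappa(x_1,w_1))=1$. Lemma~\ref{family}, applied to $H=f(x_1,-,w_0)$, gives
\[ \st(\kappa(x_1,w_i)) = c_i. \]
For $n \ge 1$, let $x_n = D_n^{x_0}(x_1)$. Lemma~\ref{germ}, applied to $\kappa(-,w_i)$, then gives
\[ \st(\kappa(x_n,w_i)) = nc_i. \]

Let $Z \subseteq R_{B'}^3$ be the image under $\st$ of the set of triples
\[ \bigl(\kappa(x,w_1),\ \kappa(x_1,w),\ \kappa(x,w)\bigr) \]
that lie in $(B')^3$, as $x$ and $w$ vary. By Remark~\ref{dim}, $Z$ has dimension at most 2. It is semilinear, so it is contained in finitely many planes. But $Z$ contains $(n,c_i,nc_i)$ for all $n,i \ge 1$. So each of the lines
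\[ L_i = \{(r,c_i,rc_i) : r \in \Rr\} \]
lies in one of these planes. The $L_i$ are infinitely many pairwise skew lines, and we have a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}. In the first application, we call a function $f$ \emph{affine} on a box if $f(c)-f(c')$ depends only on $c-c'$ there. Weakly o-minimal ordered groups are abelian and divisible \cite{mms}.

\begin{corollary}\label{groups}
Suppose $\Mm$ expands an ordered group, and $\Mm^*$ does not interpret the real field. Then every definable function $f$ from a box in $\Mm^n$ to $\Mm$ is affine on a smaller box.
\end{corollary}
\begin{proof}
Let $e_1,\ldots,e_n$ denote the coordinate directions, and put $\Delta_j(c,h) = f(c+he_j)-f(c)$. By Corollary~\ref{box}(1), we may assume that all points $(c,h)$ of some box $Q \times (0,h_1)$ have the same type over the parameters of $f$.

Fix $i$ and $j$. Then $\Delta_j$ is locally constant in the $i$th variable either everywhere on this box or nowhere. In the second case, the function
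\[ (x,u,w) \mapsto f(c+xe_i+ue_j)+w, \]
with $c \in Q$ and $x,u$ small, witnesses non-linearity. This is excluded by Theorem~\ref{field}.

By Corollary~\ref{box}(2), after shrinking $Q$ there are intervals $H_j$ such that $\Delta_j(c,h)$ is independent of $c$ on $Q \times H_j$. For $h,h+\delta \in H_j$ and $c,c+\delta e_j \in Q$, the quantity
\[ f(c+\delta e_j)-f(c) = \Delta_j(c,h+\delta)-\Delta_j(c+\delta e_j,h) \]
is therefore independent of $c$. So $f$ is affine on any sufficiently small box inside $Q$.
\end{proof}

The second application mentions only $\Mm$. It should be compared with the o-minimal results of Basit, Chernikov, Starchenko, Tao, and Tran \cite{bcstt}.

\begin{corollary}
If $\Mm$ is non-linear, then there are $\gamma>0$ and a definable bipartite graph with the following property. For arbitrarily large $n$, it has an induced subgraph with at most $n$ vertices on each side, at least $\gamma n^{4/3}$ edges, and no copy of $K_{2,2}$.
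\end{corollary}
\begin{proof}
The incidence graph of points and lines in $\Rr^2$ has this property, by the standard grid construction. By Theorem~\ref{field}, it pulls back to a relation on tuples from $\Mm$ that is definable in $\Mm^*$. By Shelah's theorem \cite{shelah}, this relation is the trace of a formula $\psi(x,y,c)$, with $c$ in an elementary extension. On any given finite set of vertices, $c$ can be replaced by a tuple from $\Mm$. So $\psi(x;y,z)$ defines the required graph.
\end{proof}

\section{Directions for further research}\label{further}

\subsection*{Removing the convex predicates}
Walsberg \cite{walsberg} shows that the Shelah expansion of a weakly o-minimal structure can interpret a field when the structure itself interprets no infinite group. We do not know whether this can happen in the non-linear case.

\begin{question}
Does every non-linear weakly o-minimal theory interpret an infinite field, without convex sets being named?
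\end{question}

The example in \cite{johnson} gives some reason for doubt. The classical construction builds the field out of slopes, and in that example a definable function has none of its slopes in the structure. A weaker goal would be a real closed field whose elements are definable cuts, like the one used in \cite{ahhjp}.

\subsection*{Definably simple groups}
It is natural to ask whether every infinite non-abelian definably simple group in a weakly o-minimal theory is semialgebraic over an interpretable real closed field. Theorem~\ref{main} suggests studying such a group through the local groups it induces on products of slices. The remaining difficulty would be to transfer information from the slices back to the original group.

\end{document}
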